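\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Irrationality measures for $e^{\pi}$ and $2^{\sqrt2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker's theory of linear forms in logarithms gives the estimate
$|e^\pi-a/b|>b^{-c\log\log b}$, where the known explicit values of
$c$ are of the size $2^{60}$. We prove that $c=60$ is admissible for
all large $b$. The same constant serves for every number
$e^{\pi\sqrt n}$, and $c=125$ serves for $2^{\sqrt2}$. The proof
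compares the size of a determinant, built from polynomials in three
variables, with the prime powers that divide it. To show that this
determinant is not zero, we establish an interpolation theorem whose
volume condition is asymptotically sharp. Whether $e^\pi$ is a
Liouville number remains open.
\end{abstract}

\maketitle

\section{Lower bounds for rational approximations}

Let $\xi$ be an irrational real number. An irrationality measure for
$\xi$ is a lower bound for $|\xi-a/b|$, where $a\in\Z$, in terms of
the positive integer $b$. We are concerned with the two numbers that
Hilbert named in his seventh problem,
\[
e^{\pi}=(-1)^{-i}\qquad\mbox{and}\qquad 2^{\sqrt2}.
\]
Their history is told in \cite{FN} and \cite{Wal00}. Gelfond proved
the transcendence of the first in 1929, and Kuzmin that of the second
in 1930. Koksma and Popken \cite{KP} found a measure for $e^\pi$ in
1932. The best known order of magnitude comes from Baker's estimates
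for linear forms in logarithms \cite[Ch. 3]{Bak}, which give for both
numbers
\begin{equation}\label{1.1}
\left|\xi-\frac ab\right|>b^{-c\log\log b}.
\end{equation}
Waldschmidt \cite{Wal78}, \cite{Wal00} made these estimates explicit.
The resulting constants are very large: the value usually quoted for
$e^\pi$ is $c=2^{60}$, and we do not know of a substantially smaller
one in the literature. It is an old problem to remove the factor
$\log\log b$, that is, to prove that $e^\pi$ is not a Liouville
number (see \cite{Wal04}).

Much more is known about logarithms. The irrationality exponent of
$\pi$ was recently shown to be $2$ by OpenAI \cite{OAI}, and the method
was carried over to other logarithms by Liu, Jiang and Zhang
\cite{LJZ} and by Chudnovsky \cite{Chu}. In those arguments a rational
approximation $\alpha$ enters through its multiples $j\alpha$, which
have a common denominator. For a value of the exponential function it
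enters through its powers $\alpha^j$, and the denominators grow with
$j$.

We fall short of removing $\log\log b$ from \eqref{1.1}. What we prove
is that \eqref{1.1} holds with a small constant.

\begin{theorem}\label{thm1.1}
Let $d$ be a negative integer, and let $\xi=e^{\pi\sqrt{|d|}}$. There
is $b_0=b_0(d)$ such that
\[
\left|\xi-\frac ab\right|>b^{-60\log\log b}
\qquad\mbox{for all integers } a \mbox{ and } b\ge b_0 .
\]
\end{theorem}

Real quadratic exponents can be treated in the same way.

\begin{theorem}\label{thm1.2}
Let $d$ be a positive integer that is not a square, and let
$g=g_1/g_2$, where $g_1>g_2\ge1$ are integers. Set
$H:=\lceil\log_2 g_1\rceil$. There is $b_0=b_0(d,g_1,g_2)$ such that
\[
\left|g^{\sqrt d}-\frac ab\right|>b^{-125H\log\log b}
\qquad\mbox{for all integers } a \mbox{ and } b\ge b_0 .
\]
In particular, \eqref{1.1} holds for $\xi=2^{\sqrt2}$ and all large
$b$, with $c=125$.
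\end{theorem}

Note that the constants do not depend on $d$. The thresholds $b_0$ are
effectively computable, but we have not computed them. The earlier
explicit bounds also cover small $b$.

The framework of the proof is classical. We use Laurent's
interpolation determinants \cite{Lau}, together with the additional
polynomial variable of Fel'dman \cite{Fel} and Baker \cite{Bak} (see
also \cite{Wal00}). The gain has two sources. General zero estimates,
such as that of Philippon \cite{Phi}, require the number of conditions
to exceed the number of unknowns by a sizable factor. We replace them
with an interpolation theorem in which this factor tends to $1$. In
addition, we estimate the divisibility of the determinant one prime at
a time, instead of clearing denominators by a least common multiple.

The second step also shows where $\log\log b$ comes from. It is the
contribution of the primes $p\ll\log b$ that are inert in
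$\Q(\sqrt d)$. We see no way of avoiding them, so that even the
following weak form of the Liouville question is left open.

\begin{problem}
Does \eqref{1.1} hold for $\xi=e^\pi$ with every $c>0$, provided
$b\ge b_0(c)$?
\end{problem}

The interpolation theorem and the estimates for the determinant are
stated in the next section.

\section{Weighted interpolation and determinants}

Fix $\tau\in\C\setminus\Q$, and let $P_j=(x_j,y_j,z_j)$ be $K$ points
of $\C\times(\C^*)^2$. We assume that the $x_j$ are distinct, and that
the $z_j$ are distinct. Local coordinates $(X,v,u)$ at $P_j$ are
defined by
\begin{equation}\label{2.1}
x=x_j+X,\qquad y=y_je^{v},\qquad z=z_je^{\tau v+u}.
\end{equation}
Given a positive integer $T$, we assign the weight $t+s+Tr$ to the
monomial $X^tv^su^r$. The \emph{weighted order} of a function at $P_j$
is the least weight of a monomial in its Taylor series. For positive
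integers $D,M,L$ and $n$, put
\[
\cC:=\{(k,l,m)\in\Z^3:\ 0\le k\le nD,\ |l|\le nM,\ |m|\le nL\},
\]
and let $V_n$ be the complex span of the monomials $x^ky^lz^m$,
$(k,l,m)\in\cC$.

\begin{theorem}\label{thm2.1}
Suppose that
\begin{equation}\label{2.2}
24DML\ge(K+1)T^2
\end{equation}
and
\begin{equation}\label{2.3}
K\ge3,\qquad 2LD\ge KT,\qquad 4LM\ge T,\qquad D\ge2T,\qquad
T\ge160KL.
\end{equation}
If $n$ is sufficiently large, then the Taylor coefficients of weight
less than $nT$, at all $K$ points, can be prescribed arbitrarily for a
function in $V_n$.
\end{theorem}

A count of dimensions shows that $24DML\ge KT^2$ is necessary, so that
\eqref{2.2} is sharp as $K\to\infty$. We deduce Theorem \ref{thm2.1}
from an inequality for algebraic curves, which gives ampleness on a
blow-up. This is the route taken in \cite{OAI} for a different group
and different weights. The use of Seshadri constants for interpolation
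on algebraic groups goes back to Fischler and Nakamaye \cite{FiN}.

We now construct the determinant. Both Theorems \ref{thm1.1} and
\ref{thm1.2} concern a number
\[
\xi=e^{\lambda\sqrt d}>1,\qquad e^\lambda=g=g_1/g_2\in\Q .
\]
In the first of them $\sqrt d=i\sqrt{|d|}$, $\lambda=-\pi i$, $g_1=-1$
and $g_2=1$. In the second $\lambda=\log g>0$. Assume that for some
$c>0$ there are fractions $\alpha=a/b$, with arbitrarily large $b$,
such that
\begin{equation}\label{2.4}
|\xi-\alpha|\le e^{-ch\log h},\qquad h:=\log b .
\end{equation}
Fix real numbers $\kappa,\theta>0$, and integers $A\ge6$ and $B\ge12$
with $24\mid AB$. Let $K$ be the least odd integer exceeding
$\kappa\log h$, and let $T$ be the least multiple of $AB$ exceeding
$\theta h$. Set
\[
D:=\frac{(K+1)T}{A},\qquad M:=\frac TB,\qquad L:=\frac{AB}{24},\qquad
\eta:=\frac{c}{\kappa\theta}.
\]
Then \eqref{2.2} is an equality. For large $b$ we have \eqref{2.3} and
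$\alpha>1$, so that Theorem \ref{thm2.1} applies to $\tau=\sqrt d$ and
the points $P_j=(j,g^j,\alpha^j)$, $|j|<K/2$. Write
\[
\cR:=\{(j,t,s,r)\in\Z\times\Z_{\ge0}^3:\ |j|<K/2,\ t+s+Tr<nT\},
\qquad w:=l+m\sqrt d .
\]
The coefficient of $X^tv^su^r$ in the expansion of $x^ky^lz^m$ at
$P_j$, multiplied by $s!\,r!$, equals
\begin{equation}\label{2.5}
\binom kt j^{k-t}\,w^s\,m^r\,g^{jl}\,\alpha^{jm}.
\end{equation}
Hence the matrix with entries \eqref{2.5}, rows $\cR$ and columns
$\cC$, has rank $N:=|\cR|$ for large $n$. We select a nonzero minor
$\Delta$ of order $N$, and define
\[
U:=NnKT,\qquad \Pi:=\prod_{\cR}s!\,r!\,.
\]

Here and below, $n\to\infty$ first, and $b\to\infty$ afterwards. Thus
$o(1)$ denotes a quantity $\epsilon(b,n)$ with
$\lim_{b\to\infty}\limsup_{n\to\infty}|\epsilon(b,n)|=0$. Implied
constants do not depend on $b$ and $n$. In particular, we need no
bound for the threshold for $n$ in Theorem \ref{thm2.1}.

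\begin{lemma}\label{lem2.2}
There are positive integers $E_1$, $E_2$ and $\Omega$ such that
\[
(g_1g_2)^{E_1}(ab)^{E_2}\Delta\in\Omega\,\Z[\sqrt d],
\]
where
\[
E_1=(1+o(1))\frac{U}{6B},\qquad E_2=(1+o(1))\frac{LU}{6T},
\]
and
\[
\frac1U\log\frac{\Omega}{\Pi}\ge
\frac1{2A}\left(\log\frac{2K}{A}-\gamma-1\right)-\frac1{8\kappa}+o(1).
\]
Here $\gamma$ is Euler's constant.
\end{lemma}

The term $1/(8\kappa)$ accounts for the inert primes. The saving at
the other primes rests on the Frobenius congruence, as in the work of
D.~V. and G.~V.~Chudnovsky \cite{CC} on the function $x^\tau$. We
recall the weighted row operation that produces it from OpenAI's work
on Landau--Siegel zeros.

For $R>1$, let $\Gamma_R$ be the ellipse with foci $\pm K/2$ and
semi-axes $K(R\pm R^{-1})/4$. Define
\[
G(R):=\frac1K\max_{x\in\Gamma_R}|\Re(\lambda x)|=
\begin{cases}
\pi(R-R^{-1})/4, & d<0,\\
\lambda(R+R^{-1})/4, & d>0.
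\end{cases}
\]

\begin{lemma}\label{lem2.3}
For every fixed $R>1$, we have
\begin{equation}\label{2.6}
\frac1U\log\frac{|\Delta|}{\Pi}\le
\frac1{2A}\log\frac{K(R+R^{-1})}{4}+\frac{G(R)}{2B}
-\frac{\sqrt{\eta\log R}}{2}+\frac\eta4+o(1).
\end{equation}
If $d>0$, then the conjugate $\Delta'$ of $\Delta$ in $\Q(\sqrt d)$
satisfies
\begin{equation}\label{2.7}
\frac1U\log\frac{|\Delta'|}{\Pi}\le
\frac1{2A}\log\frac K2+\frac{\lambda}{6B}+o(1).
\end{equation}
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm1.1}]

If the theorem is false, then \eqref{2.4} holds with $c=60$. Every
nonzero element of $\Z[\sqrt d]$ has modulus at least $1$, and
$\log(ab)=2h+O(1)$. Lemma \ref{lem2.2} therefore gives
\[
\frac1U\log\frac{|\Delta|}{\Pi}\ge
\frac1{2A}\left(\log\frac{2K}{A}-\gamma-1\right)
-\frac1{8\kappa}-\frac{L}{3\theta}+o(1).
\]
When this is compared with \eqref{2.6}, the terms containing $\log K$
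cancel. Passing to the limit, we obtain
\begin{equation}\label{3.1}
\frac{\sqrt{\eta\log R}}{2}-\frac\eta4\le
\frac1{2A}\left(\log\frac{A(R+R^{-1})}{8}+\gamma+1\right)
+\frac{G(R)}{2B}+\frac1{8\kappa}+\frac{L}{3\theta}.
\end{equation}
Take
\[
A=14,\qquad B=36,\qquad \kappa=1,\qquad \theta=48,\qquad R=13,
\]
so that $L=21$ and $\eta=5/4$. The left side of \eqref{3.1} is
\[
\frac14\sqrt{5\log13}-\frac5{16}>0.5827,
\]
while the right side is
\[
\frac1{28}\left(\log\frac{595}{26}+\gamma+1\right)+\frac{7\pi}{156}
+\frac18+\frac7{48}<0.1682+0.1410+0.1250+0.1459=0.5801.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]

Suppose that \eqref{2.4} holds with $c=125H$. The norm of a nonzero
element of $\Z[\sqrt d]$ is a nonzero integer, so that
\[
|\Delta\Delta'|\ge\Omega^2(g_1g_2)^{-2E_1}(ab)^{-2E_2}
\]
by Lemma \ref{lem2.2}. Combining this with \eqref{2.6} and
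\eqref{2.7}, we find in the limit that
\begin{align}\label{3.2}
\frac{\sqrt{\eta\log R}}{2}-\frac\eta4\le{}&
\frac1{2A}\left(\log\frac{A^2(R+R^{-1})}{32}+2\gamma+2\right)
+\frac1{4\kappa}+\frac{2L}{3\theta}\\ \nonumber
&+\frac{\lambda(R+R^{-1})}{8B}+\frac{\lambda+2\log(g_1g_2)}{6B}.
\end{align}
Since $\lambda=\log g_1-\log g_2$, the coefficient of $\log g_2$ in
the second line is negative. As $\log g_1\le H\log2$, that line is at
most
\[
\frac{H\log2}{2B}\left(\frac{R+R^{-1}}4+1\right).
\]
Take
\[
A=28,\qquad B=12H,\qquad \kappa=5/3,\qquad \theta=60H,\qquad R=16,
\]
so that $L=14H$ and $\eta=5/4$. The left side of \eqref{3.2} is
$\frac14\sqrt{5\log16}-\frac5{16}>0.6183$. The right side does not
exceed
\begin{multline*}
\frac1{56}\left(\log\frac{12593}{32}+2\gamma+2\right)+\frac3{20}
+\frac7{45}+\frac{107\log2}{512}\\
<0.1631+0.1500+0.1556+0.1449=0.6136,
\end{multline*}
and we have a contradiction again.
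\end{proof}

\smallskip

The proof of Theorem \ref{thm2.1} requires some notation. We identify
$V_n$ with the space of sections of $\cL^n$, where
$\cL:=\mathcal O(D,2M,2L)$ on $(\mathbb P^1)^3$. Let $C$ be an
irreducible curve in $(\mathbb P^1)^3$. To each branch of $C$ at one
of the points $P_j$ we attach the number
\[
\mu_0:=\min(T\ord X,\ T\ord v,\ \ord u),
\]
where the orders are taken on the normalization of $C$. Let $\mu(C)$
be the sum of these numbers over all such branches.

A monomial of weight at least $\rho T$ vanishes on a branch to order
at least $\rho\mu_0$. Let $f$ be a Laurent polynomial, viewed as a
section of multidegree at most $\rho'(D,2M,2L)$, whose weighted order
at every $P_j$ is at least $\rho T$. By counting zeros on $C$, we see
that
\begin{equation}\label{3.3}
f|_C\not\equiv0\quad\Longrightarrow\quad
\rho\,\mu(C)\le\rho'\,\cL\cdot C .
\end{equation}

\begin{lemma}\label{lem3.1}
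Assume \eqref{2.2} and \eqref{2.3}, and set $\sigma:=1/(10K)$. Then
\[
\cL\cdot C\ge(1+\sigma)\mu(C)
\]
for every irreducible curve $C\subset(\mathbb P^1)^3$.
\end{lemma}

\begin{proof}

Suppose that
\begin{equation}\label{3.4}
\cL\cdot C<(1+\sigma)\mu(C).
\end{equation}
Then $C$ passes through some $P_j$. If $x$ and $y$ are constant on
$C$, we have $\cL\cdot C=2L$ and $\mu(C)=1$. If $y$ and $z$ are
constant, we have $\cL\cdot C=D\ge2T$ and $\mu(C)=T$. Both cases are
excluded by \eqref{3.4}.

It follows that $C$ projects onto a curve $C'$ in the $(x,y)$-plane.
Let $F(x,y)=0$ be its irreducible equation, of degrees $d_x$ in $x$
and $d_y$ in $y$. It also follows that the form
\[
\omega:=\frac{dz}z-\tau\frac{dy}y
\]
is not identically zero on $C$. Indeed, its residues are
$\ord z-\tau\ord y$. Since $\tau$ is irrational, they can all vanish
only if $y$ and $z$ have no zeros or poles, and so are constant.

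We first bound $d_x$ and $d_y$. The commuting vector fields
\[
\partial_1:=\frac{\partial}{\partial x},\qquad
\partial_2:=y\frac{\partial}{\partial y}
+\tau z\frac{\partial}{\partial z}
\]
span the kernel of $\omega$ and preserve $V_n$. They are equal to
$\partial/\partial X$ and $\partial/\partial v$ in the coordinates
\eqref{2.1}, so that each lowers weighted orders by at most $1$. As
$n\to\infty$, the requirement of weighted order at least
$(1+3\sigma)nT$ at all $P_j$ amounts to
$K(1+3\sigma)^3T^2n^3/6+O(n^2)$ linear conditions, whereas
$\dim V_n\ge4DMLn^3$. (Implied constants in this proof may depend on
everything but $n$.) Since $(1+3\sigma)^3<1+1/K$, we conclude from
\eqref{2.2} that a nonzero $f\in V_n$ meets this requirement when $n$
is large.

By \eqref{3.3} and \eqref{3.4}, all derivatives
$\partial_1^{t}\partial_2^{s}f$ with $t+s\le2\sigma nT$ vanish on $C$.
At a general point $Q$ of $C$, the curve is smooth and transverse to
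the kernel of $\omega$. Hence $f$ has multiplicity at least
$2\sigma nT$ at $Q$. Expand $z^{nL}f$ in powers of $z-z(Q)$, of which
the highest is at most $2nL$. Every coefficient then has multiplicity
at least $2\sigma nT-2nL\ge\sigma nT$ at the image of $Q$ in $C'$. The
same is true for the coefficients of $f$ with respect to the powers of
$z$, because they are linear combinations of the former ones. Thus
$F^{\lceil\sigma nT\rceil}$ divides $f$, and we obtain from
$T\ge160KL$ that
\begin{equation}\label{3.5}
d_x\le\frac{D}{\sigma T}\le\frac{D}{16L},\qquad
d_y\le\frac{2M}{\sigma T}\le\frac{2M}{16L}.
\end{equation}

Next we construct a second function, on the surface
$S:=C'\times\C^*$. Consider a branch of $C'$ at $(x_j,y_j)$, with a
local parameter $\zeta$ and multiplicity
$\ell=\min(\ord X,\ord v)$. Above this branch, functions on $S$ become
power series in $\zeta$ and $u$. We assign the weight $q/\ell+Tr$ to
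$\zeta^qu^r$. The sum of $\ell$ over all such branches is at most
$Kd_y+d_x$: it equals $1=d_x$ if $C'$ is one of the lines $x=x_j$, and
otherwise each of these lines meets $C'$ with multiplicity at most
$d_y$. Hence the absence of monomials of weight less than $4nT/3$,
above all branches, amounts to at most
\[
\frac89\,T(Kd_y+d_x)n^2+O(n)
\]
linear conditions. By \eqref{2.3}, the space $V_n$ modulo multiples of
$F$ has dimension
\[
2L(Dd_y+2Md_x)n^2+O(n)\ge T(Kd_y+d_x)n^2+O(n).
\]
For large $n$, these conditions are therefore satisfied by some
$f^*\in V_n$ that does not vanish identically on $S$.

The vector field
\[
\partial:=y\frac{\partial F}{\partial y}\,\partial_1
-\frac{\partial F}{\partial x}\,\partial_2
\]
annihilates $F$ and $u$. Above a branch it has the form
$\phi(\zeta)\,\partial/\partial\zeta$. Since $\partial X$ and
$\partial v$ are holomorphic, $\phi$ has a pole of order at most
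$\ell-1$. Thus $\partial$ lowers the weights just defined by at most
$1$. It raises the degrees in $x$ and $y$ by at most $d_x$ and $d_y$.

Let $0\le\nu\le2nL$. Then all weights in $\partial^\nu f^*$ are at
least $4nT/3-2nL\ge5nT/4$, and its multidegree is at most
$\frac98n(D,2M,2L)$ by \eqref{3.5}. On a branch of $C$ lying over the
given branch of $C'$, we have $\mu_0=\min(T\ell\ord\zeta,\ord u)$.
Hence the count of zeros behind \eqref{3.3} applies with $\rho=5n/4$
and $\rho'=9n/8$. As $\rho/\rho'=10/9>1+\sigma$, it follows from
\eqref{3.4} that $\partial^\nu f^*$ vanishes on $C$.

At a general point of $C$, the surface $S$ is smooth, and $\partial$
is a nonzero vector in the kernel of $\omega$. It is thus transverse
to $C$ within $S$. Consequently $f^*|_S$ vanishes along $C$ to order
greater than $2nL$. But over a general point of $C'$, the function
$z^{nL}f^*$ is a nonzero polynomial in $z$ of degree at most $2nL$.
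This contradiction shows that \eqref{3.4} is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]

Let $\cI$ be the ideal sheaf that is generated by $X^T$, $v^T$ and $u$
at each $P_j$, and is trivial elsewhere. It is algebraic, since it has
finite colength. Let $\varpi:W\to(\mathbb P^1)^3$ be the blow-up of
$\cI$, and write $\cI\mathcal O_W=\mathcal O_W(-E)$.

The divisor $-E$ has positive degree on the curves contracted by
$\varpi$. Any other irreducible curve in $W$ is the strict transform
of a curve $C$, and $E$ has degree $\mu(C)$ on it. By Lemma
\ref{lem3.1}, the class $\varpi^*\cL-(1+\sigma)E$ is nef. The class
$\varpi^*\cL-\epsilon E$ is ample for a small rational $\epsilon>0$.
The sum of a nef class and an ample class is ample
\cite[Corollary 1.4.10]{Laz}, and so $\varpi^*\cL-E$ is ample. For all
large $n$, we have
\[
H^1\big((\mathbb P^1)^3,\cL^n\otimes\cI^n\big)
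=H^1\big(W,\varpi^*\cL^n(-nE)\big)=0,
\]
by \cite[Lemma 5.4.24]{Laz} and Serre's vanishing theorem. Hence $V_n$
maps onto $\bigoplus_j\mathcal O_{P_j}/\cI^n$. The theorem follows,
because every element of $\cI^n$ has weighted order at least $nT$.
\end{proof}

\smallskip

Before proving Lemmas \ref{lem2.2} and \ref{lem2.3}, we record some
averages over the simplex and the box. For fixed $b$ and $n\to\infty$,
we have
\begin{gather}
N\sim\frac{KT^2n^3}{6},\qquad
\sum_{\cR}t=\sum_{\cR}s\sim\frac{U}{4K},\qquad
\sum_{\cR}r\sim\frac{U}{4KT}, \label{3.6}\\
|\cC|\sim\left(1+\frac1K\right)N,\qquad
\sum_{\cC}k\sim\left(1+\frac1K\right)^2\frac{U}{2A},\qquad
\sum_{\cC}|l|\sim\left(1+\frac1K\right)\frac{U}{2BK}. \label{3.7}
\end{gather}

\begin{proof}[Proof of Lemma \ref{lem2.2}]

Regard $g$ and $\alpha$ as indeterminates. Then $\Delta$ is a Laurent
polynomial with coefficients in $\Z[\sqrt d]$. By the Cauchy--Schwarz
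inequality, the exponents of $g$ and $\alpha$ in each term of the
determinant are bounded in absolute value by
\[
E_1:=\Big\lceil\Big(\sum_{\cR}j^2\sum_{\cC}l^2\Big)^{1/2}\Big\rceil
\qquad\mbox{and}\qquad
E_2:=\Big\lceil\Big(\sum_{\cR}j^2\sum_{\cC}m^2\Big)^{1/2}\Big\rceil .
\]
The mean values of $j^2$, $l^2$ and $m^2$ are $1+o(1)$ times $K^2/12$,
$(nM)^2/3$ and $(nL)^2/3$, respectively. This gives the stated
asymptotics. It remains to find a common divisor $\Omega$ of the
coefficients.

Fix a prime $p$. Call it \emph{good} if $p\nmid2d$, and either
$\left(\frac dp\right)=1$ or $p>T$. For a good prime, the polynomial
\[
\psi_p(w,m):=w^p-w+\left(1-\left(\tfrac dp\right)\right)\sqrt d\,m
\]
takes values in $p\Z[\sqrt d]$ when $w=l+m\sqrt d$ and $l,m\in\Z$. In
\eqref{2.5}, we replace
\[
m^r\quad\mbox{by}\quad
m^{r-p\lfloor r/p\rfloor}(m^p-m)^{\lfloor r/p\rfloor}
\]
and, if $p$ is good,
\[
w^s\quad\mbox{by}\quad
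w^{s-p\lfloor s/p\rfloor}\psi_p(w,m)^{\lfloor s/p\rfloor}.
\]
Give $w$ the weight $1$ and $m$ the weight $T$. The new product is
$w^sm^r$ plus terms of smaller weight; this is where the inequality
$p>T$ is used for inert primes. Our replacement is thus a
unitriangular row operation, which does not change $\Delta$.

Next, $x^k$ is an integer combination of the polynomials
$x(x-1)\cdots(x-k'+1)$, $k'\le k$. By the Cauchy--Binet formula,
$\Delta$ is an integer combination of maximal minors of the matrix in
which $\binom ktj^{k-t}$ is also replaced, by
\[
\frac1{t!}\frac{d^t}{dx^t}\,x(x-1)\cdots(x-k+1)\Big|_{x=j}.
\]
This number is a sum of products of $k$ consecutive integers with $t$
factors omitted. Its $p$-adic valuation is at least
$\sum_{\nu\ge1}\max(0,\lfloor k/p^\nu\rfloor-t)$.

Let $\Sigma$ be the least possible sum of $k$ over $N$ distinct
columns. Expanding the minors, we see that all coefficients of
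$\Delta$ are divisible by $p^{\omega_p}$, where
\[
\omega_p:=\sum_{\cR}\left\lfloor\frac rp\right\rfloor
+\chi_p\sum_{\cR}\left\lfloor\frac sp\right\rfloor
+\sum_{\nu\ge1,\ p^\nu\le2K/A}
\max\left(0,\Big\lceil\frac{\Sigma}{p^\nu}-N-\sum_{\cR}t\Big\rceil\right),
\]
with $\chi_p=1$ for good primes and $\chi_p=0$ for the others. Put
$\Omega:=\prod_pp^{\omega_p}$.

We have $\sum_p\lfloor s/p\rfloor\log p=\log s!+O(s)$. Since $d$ is
not a square, Mertens' theorem for arithmetic progressions \cite{MV}
gives
\[
\sum_{\chi_p=0}\frac{\log p}{p}=\frac12\log T+O(1).
\]
In view of \eqref{3.6}, the first two terms of $\omega_p$ contribute
to $\log\Omega$ at least
\begin{equation}\label{3.8}
\log\Pi-\frac{\log T}2\sum_{\cR}s-O\Big(\sum_{\cR}(s+r)\Big)
=\log\Pi-\left(\frac1{8\kappa}+o(1)\right)U.
\end{equation}

For the third term we use the prime number theorem, in the forms
\[
\sum_{p^\nu\le x}\log p\sim x,\qquad
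\sum_{p^\nu\le x}\frac{\log p}{p^\nu}-\log x\to-\gamma
\qquad\mbox{as } x\to\infty .
\]
It follows from \eqref{3.7} that
\[
\Sigma\ge\sum_{\cC}k-(|\cC|-N)nD\sim
\left(1-\frac1{K^2}\right)\frac U{2A}\qquad\mbox{as } n\to\infty.
\]
Hence the contribution of the third term is at least
\begin{equation}\label{3.9}
\sum_{p^\nu\le2K/A}\Big(\frac{\Sigma}{p^\nu}-N-\sum_{\cR}t\Big)\log p
\ge\frac U{2A}\left(\log\frac{2K}A-\gamma\right)
-\frac U{4K}\cdot\frac{2K}A+o(1)U.
\end{equation}
The sum of \eqref{3.8} and \eqref{3.9} is the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2.3}]

Write $\alpha=\xi e^\delta$, and set $\Theta:=ch\log h-\log(KL)$.
Since $\alpha,\xi>1$, we have $|\delta|\le|\xi-\alpha|$. Hence
\eqref{2.4} gives, for all rows and columns,
\begin{equation}\label{3.10}
|\delta jm|\le ne^{-\Theta},\qquad\mbox{where }
\Theta=(\eta+o(1))KT .
\end{equation}

To the column $(k,l,m)$ we attach the entire function
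$f(x):=x^ke^{\lambda wx}$. The entry \eqref{2.5} is equal to
\[
\frac1{t!}\left[\Big(\frac d{dx}-\lambda w\Big)^tf\right](j)\;
w^sm^re^{\delta jm}.
\]
Expanding the power of the differential operator lowers $t$ and raises
$s$ by the same amount. After a unitriangular row operation, the
entries of $\Delta$ therefore become
\begin{equation}\label{3.11}
\frac{f^{(t)}(j)}{t!}\,w^sm^re^{\delta jm}.
\end{equation}

Let $\|f\|$ be the maximum of $|f|$ on $\Gamma_R$. Then
\[
\log\|f\|\le k\log\frac{K(R+R^{-1})}4+|l|KG(R)+O(nK).
\]
The terms on the right are nonnegative, so that we may sum them over
all of $\cC$. By \eqref{3.7}, the product $\Phi$ of the norms $\|f\|$
over the columns of $\Delta$ satisfies
\begin{equation}\label{3.12}
\frac1U\log\Phi\le\frac1{2A}\log\frac{K(R+R^{-1})}4
+\frac{G(R)}{2B}+o(1).
\end{equation}

We expand $f$ in the Chebyshev polynomials $\mathsf T_\nu$:
\[
f(x)=\sum_{\nu\ge0}a_\nu(f)\,\mathsf T_\nu(2x/K),\qquad
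|a_\nu(f)|\le2\|f\|R^{-\nu}
\]
(see \cite[Theorem 8.1]{Tre}). If $|x-j|=1$, then $2x/K$ is within
$2/K$ of $[-1,1]$, and
$|\mathsf T_\nu(2x/K)|\le e^{c_0\nu/\sqrt K}$ with an absolute
constant $c_0>0$. By Cauchy's inequality, the same bound holds for all
Taylor coefficients of $\mathsf T_\nu(2x/K)$ at $j$.

Substitute this series and $e^{\delta jm}=\sum_{q\ge0}(\delta jm)^q/q!$
into \eqref{3.11}, and use linearity in the rows. This expresses
$\Delta$ as an absolutely convergent sum over all assignments of a
pair $(q,\nu)$ to each row. In the term for a given assignment, the
row $(j,t,s,r)$ is a scalar multiple of the vector with coordinates
$a_\nu(f)w^sm^{r+q}$. Thus the term is zero unless the triples
$(s,r+q,\nu)$ of different rows are distinct. We call such assignments
admissible.

For large $b$ we have $|w|\le nT$, so that
$|w^sm^r|\le s!\,r!\,e^{n(T+L)}$. Estimating each determinant by $N!$
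times its largest term, and using \eqref{3.10}, we obtain
\[
|\Delta|\le N!\,\big(2e^{n(T+L)}\big)^N\,\Pi\,\Phi
\sum_{\rm admissible}\ \prod_{\cR}\frac{n^q}{q!}\,
e^{-c_0\nu/\sqrt K}\,e^{-\varphi\nu-\Theta q},
\]
where $\varphi:=\log R-2c_0/\sqrt K>0$. Let $\Lambda$ be the minimum
of $\sum_{\cR}(\varphi\nu+\Theta q)$ over admissible assignments. The
last sum is at most $e^{-\Lambda}e^{nN}(1-e^{-c_0/\sqrt K})^{-N}$.
Since $NnT=U/K$, it follows that
\begin{equation}\label{3.13}
\log|\Delta|\le\log\Pi+\log\Phi-\Lambda+o(1)U .
\end{equation}

It remains to estimate $\Lambda$. For $0\le s<nT$, the number $N_s$ of
rows with this value of $s$ is at least $K(nT-s)^2/(2T)$. The points
$(\nu,r+q)$ attached to these rows are the lower left corners of $N_s$
nonoverlapping unit squares in the first quadrant. Among the subsets
of the quadrant with area $N_s$, the integral of
$\varphi X_1+\Theta X_2$ is smallest for the triangle
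$\varphi X_1+\Theta X_2\le\sqrt{2\varphi\Theta N_s}$. Hence the sum of
$\varphi\nu+\Theta(r+q)$ over these rows is at least
\[
\frac23\sqrt{2\varphi\Theta}\,N_s^{3/2}-\frac{\varphi+\Theta}2\,N_s .
\]
We add these bounds, using $\sum_s(nT-s)^3\ge(nT)^4/4$, and subtract
$\Theta\sum_{\cR}r$. By \eqref{3.6} and \eqref{3.10},
\begin{align*}
\Lambda&\ge\frac{\sqrt{\varphi\Theta}}{12}K^{3/2}T^{5/2}n^4
-\frac{\varphi+\Theta}2\,N-\Theta\sum_{\cR}r\\
&=\left(\frac{\sqrt{\eta\log R}}2-\frac\eta4+o(1)\right)U .
\end{align*}
Together with \eqref{3.12} and \eqref{3.13}, this proves \eqref{2.6}.

Finally, let $d>0$. The determinant $\Delta'$ has the entries
\eqref{2.5}, with $l-m\sqrt d$ in place of $w$. We have
$\binom kt|j|^{k-t}\le((K+1)/2)^k$, and the exponents of $g$ and
$\alpha$ in each term are bounded by $E_1$ and $E_2$. Therefore
\[
|\Delta'|\le N!\,e^{Nn(T+L)}\,\Pi\,g^{E_1}\alpha^{E_2}
\prod_{\cC}\left(\frac{K+1}2\right)^k .
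\]
Since $\alpha$ is bounded, $E_2\log\alpha=o(1)U$, and \eqref{2.7}
follows from \eqref{3.7}.
\end{proof}

\end{document}
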